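# A short proof of the Hasse principle for area-minimizing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhenhua Liu proved that the area-minimizing cycles in an integral homology class of a closed Riemannian manifold correspond bijectively to those in its reduction mod $n$, once $n$ is large and annihilates the torsion. His proof rests on Almgren-type regularity theory mod $n$. We prove the full theorem, and its Euclidean version, with no regularity theory. A minimizer has mass at most $Kr^d$ in every ball of radius $r$, so its cubical approximations have coefficients $O(K)$ at every scale. Their integer boundaries then have coefficients that are $O(K)$ and divisible by $n$, and so vanish for large $n$.

## 1. The theorem

Let $(M,g)$ be a closed smooth Riemannian manifold, not necessarily orientable, and let $1\le d<\dim M$. Let $G$ be the torsion subgroup of $H_d(M;\mathbb Z)$ and $\tau_d$ its exponent. A bar denotes reduction mod $n$ of a chain or a homology class, where always $n\ge2$. Write $\|\Sigma\|_g$ for the least $g$-mass of an integral cycle in the class $\Sigma$.

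Fix any $\Lambda>1$, and let $\Omega$ be the set of smooth metrics $h$ with
$$\Lambda^{-1}g<h<\Lambda g,\qquad |\nabla^g h|_g<\Lambda .$$
This is an open neighbourhood of $g$, even in the $C^1$ topology.

**Theorem A.** *There is $C_0=C_0(M,g,\Lambda)$ with the following property. Let $\Sigma\in H_d(M;\mathbb Z)$, $h\in\Omega$ and $n>C_0\|\Sigma\|_g$. Consider the problems of minimizing $h$-mass*

1. *among integral cycles whose class lies in $\Sigma+nG$;*
2. *among mod $n$ cycles in the class $\bar\Sigma\in H_d(M;\mathbb Z/n\mathbb Z)$.*

*The two minima are equal, and reduction mod $n$ is a bijection from the minimizers of (1) to those of (2).*

If $\tau_d\mid n$, then $nG=0$, and this is Liu's main theorem [L, Theorem 1]. For the other values of $n$ it is [L, Theorem 2]. The Euclidean versions [L, Theorems 5 and 6] are proved in Section 5.

### Previous work

For hypersurfaces there are earlier regularity results for large moduli, due to Morgan [M] and White [W]. To my knowledge, Liu's is the only previous proof of the general theorem. It has three steps.

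- Monotonicity bounds the density of a mod $n$ minimizer independently of $n$.
- The singular set is shown to have dimension at most $d-2$, so that it cannot carry an integer boundary. This uses the regularity theorem of De Lellis, Hirsch, Marchese and Stuvard [DHMS], whose proof requires multivalued functions, center manifolds and blow-up analysis. It also uses Almgren's stratification, an analysis of tangent cones, and a corollary of Young's theorem on quantitative nonorientability [Y].
- Federer's theory of real flat chains [F2] identifies the homology class of the resulting integral cycle.

### What is new

We keep Liu's outline but replace the second step, where the difficulty lies, by an elementary lifting statement, Lemma 2. That lemma assumes neither minimality nor stationarity, only an upper bound for the mass in balls. For the first step we use a cone comparison, and for the third we integrate finitely many closed forms. No result of [L], [DHMS], [Y] or [F2] is used, nor is Allard's regularity theorem.

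Lemma 2 combines two familiar ideas. One is the Federer–Fleming projection [FF] with a local mass estimate (compare [Y, §2.3]), which we prove below. The other is that a mod $n$ cycle with small coefficients in a finite complex lifts coefficient by coefficient (see, for example, [GNT]). The point is that a bound on mass ratios makes the coefficients small at all scales, so the lifts converge to a lift of the original cycle with no increase in mass.

Our constants are not sharp. In particular we do not recover the value $n\ge4$ in Liu's separate theorem on pairs of planes.

## 2. Standard facts

Chains are compactly supported flat chains in $\mathbb R^m$ with coefficients in $\mathbb Z$ or $\mathbb Z/n\mathbb Z$, and $1\le d<m$. The norm of a residue is the least absolute value of an integer representing it. We write $\mathbf M$ for mass, $\|T\|$ for the mass measure, $\mathcal F$ for the flat norm, $B_r(x)$ for closed balls, and $\omega_d$ for the volume of the unit $d$-ball. Reduction commutes with $\partial$ and does not increase $\mathcal F$.

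We embed $M$ smoothly in some $\mathbb R^m$. Chains supported in $M$ compute its singular homology, compatibly with reduction [F1, §4.4]. We use the following foundational facts from [FF], [Fl] and [F1, §§4.1–4.2, 4.4].

**(a) Multiplicity.** An integer $d$-chain $S$ of finite mass is rectifiable. Its multiplicity $\theta$ is a positive integer, equal to $\lim_{r\to0}\|S\|(B_r(x))/(\omega_dr^d)$ at $\|S\|$-almost every $x$. The mass measure of $\bar S$ is obtained by replacing $\theta$ with $\operatorname{dist}(\theta,n\mathbb Z)$. Hence, in any metric, $\mathbf M(\bar S)\le\mathbf M(S)$, with equality exactly when $\theta\le n/2$ almost everywhere.

**(b) Compactness.** Chains in a fixed compact set with bounded mass and boundary mass have a flat-convergent subsequence. Mass in open sets is lower semicontinuous. Minimizers exist in each homology class of $M$, and for each prescribed boundary of finite mass in $\mathbb R^m$.

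**(c) Slices and cones.** Let $T$ and $\partial T$ have finite mass, and put $\mu(r)=\|T\|(B_r(x))$. For almost every $r$, the cone from $x$ over $\partial(T\llcorner B_r(x))$ has the same boundary as $T\llcorner B_r(x)$, and has mass at most
$$\frac rd\,\mu'(r)+\frac1d\int_{B_r(x)}|(y-x)^\perp|\,d\|\partial T\|(y).$$
Here $\perp$ denotes the component normal to $\partial T$ at $y$.

**(d) Approximation.** A mod $n$ cycle $T$ of finite mass is a flat limit of polyhedral cycles $T_j$ in a fixed cube with $\mathbf M(T_j)\to\mathbf M(T)$. By lower semicontinuity, $\limsup_j\|T_j\|(E)\le\|T\|(E)$ for closed sets $E$.

For (d), the definition of mass provides such polyhedral chains $P_j$, except that they need not be cycles. Since $\mathcal F(\partial P_j)\to0$, write $\partial P_j=A_j+\partial A_j'$ with $A_j,A_j'$ polyhedral chains in the cube whose masses tend to zero. Then subtract from $P_j$ both $A_j'$ and a cone over $A_j$.

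## 3. Lifting

In this section $C$ denotes constants that depend only on $m$. In particular they do not depend on $n$.

**Lemma 1 (local Federer–Fleming estimate).** *Let $T$ be a mod $n$ $d$-cycle of finite mass in $\mathbb R^m$, and let $\varepsilon>0$. There is a mod $n$ cycle $P$, a finite combination of $d$-faces of the cubical grid of side $\varepsilon$, such that*
$$\mathcal F(T-P)\le C\varepsilon\,\mathbf M(T),\qquad \|P\|(B_r(x))\le C\,\|T\|(B_{r+C\varepsilon}(x))\quad\text{for all }x,r. \tag{3.1}$$

*Proof.* Suppose first that $T$ is polyhedral and lies in the $k$-skeleton of the grid, where $d<k\le m$. Let $F$ be an open $k$-face and $F'$ the concentric $k$-cube of side $\varepsilon/2$. For $a\in F'$, the radial projection $p_a$ from $a$ onto $\partial F$ satisfies
$$\max\{1,|Dp_a(y)|\}\le w_a(y):=\frac{C\varepsilon}{|y-a|}\qquad\text{on }F\setminus\{a\}.$$
Since $d<k$, the mean of $w_a(y)^d$ over $a\in F'$ is at most $C$ for every $y\in F$. Also, $\operatorname{spt}T$ has $k$-dimensional measure zero. By Fubini's theorem we can therefore choose $a\in F'\setminus\operatorname{spt}T$ with
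$$\int_F w_a^d\,d\|T\|\le C\,\|T\|(F).$$

Make this choice separately in each $k$-face. The projections fix the $(k-1)$-skeleton, so they fit together into a continuous, piecewise projective map $p$ on $\operatorname{spt}T$. Thus $p_\#T$ is a polyhedral cycle in the $(k-1)$-skeleton.

By the area formula, $p$ sends $T\llcorner F$ to a chain in $\partial F$ of mass at most $C\|T\|(F)$. Under the straight-line homotopy from the identity to $p$, the chain $T\llcorner F$ sweeps out mass at most $C\varepsilon\|T\|(F)$. Sum the first bound over the faces whose closures meet $B_r(x)$, and the second over all faces. This shows that $p_\#T$ satisfies (3.1).

Doing this for $k=m,m-1,\dots,d+1$ turns any polyhedral cycle $T$ into a polyhedral cycle $P$ in the $d$-skeleton satisfying (3.1). Since $\partial P=0$, its coefficient is constant on each $d$-face.

For general $T$, apply this to the cycles $T_j$ of (d). A bounded region contains only finitely many grid chains mod $n$, so a single $P$ occurs for infinitely many $j$. Letting $j\to\infty$ along these indices gives (3.1). ∎

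**Lemma 2 (lifting).** *There is $\gamma=\gamma(m)$ with the following property. Let $T$ be a mod $n$ $d$-cycle of finite mass in $\mathbb R^m$ with*
$$\|T\|(B_r(x))\le Kr^d\qquad\text{for all }x\in\mathbb R^m,\ r>0.$$
*If $n>\gamma K$, then $T=\bar Z$ for an integral cycle $Z$ of multiplicity at most $\gamma K$.*

*Proof.* For $0<\varepsilon<1$ let $P_\varepsilon$ be given by Lemma 1. Replace each coefficient of $P_\varepsilon$ by an integer representative of least absolute value. This gives an integer grid chain $Z_\varepsilon$ with $\bar Z_\varepsilon=P_\varepsilon$ and $\|Z_\varepsilon\|=\|P_\varepsilon\|$. By (3.1),
$$\|Z_\varepsilon\|(B_r(x))\le CK(r+C\varepsilon)^d. \tag{3.2}$$

A $d$-face has area $\varepsilon^d$ and lies in a ball of radius $m\varepsilon$. So every coefficient of $Z_\varepsilon$ has absolute value at most $C_1K$, where $C_1=C_1(m)$ is *independent of $\varepsilon$*.

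Each $(d-1)$-face lies in at most $2m$ faces of dimension $d$. Hence the coefficients of $\partial Z_\varepsilon$ have absolute value at most $2mC_1K$, which is less than $n$ if we take $\gamma\ge2mC_1$. They are also divisible by $n$, because $\partial P_\varepsilon=0$. Therefore
$$\partial Z_\varepsilon=0 .$$

By (3.1), the cycles $Z_\varepsilon$ have mass at most $C\,\mathbf M(T)$ and lie in a fixed compact set. By (b) they converge, along a sequence $\varepsilon\to0$, to an integral cycle $Z$, and $\bar Z=\lim P_\varepsilon=T$. Lower semicontinuity and (3.2) give $\|Z\|(B_r(x))\le CKr^d$. By (a), $Z$ has multiplicity at most $CK/\omega_d$, so it suffices to take also $\gamma\ge C/\omega_d$. ∎

The next lemma is formal, and holds for mass in any metric.

**Lemma 3.** *Let $\mathcal A$ be a set of integer chains of finite mass, and $\mathcal B$ a set of mod $n$ chains containing their reductions. Suppose that mass attains its minimum on $\mathcal B$. Suppose also that each minimizer $T$ is the reduction of some $Z_T\in\mathcal A$ of multiplicity less than $n/2$. Then the minima on $\mathcal A$ and $\mathcal B$ agree, and reduction is a bijection between the minimizers.*

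*Proof.* Let $T$ minimize in $\mathcal B$. By (a), every $S\in\mathcal A$ satisfies
$$\mathbf M(S)\ge\mathbf M(\bar S)\ge\mathbf M(T)=\mathbf M(Z_T).$$
So $Z_T$ minimizes in $\mathcal A$, and the minima agree.

If $S$ minimizes in $\mathcal A$, both inequalities are equalities. Thus $\bar S$ minimizes in $\mathcal B$, and $S$ has multiplicity at most $n/2$. The multiplicity of $S-Z_{\bar S}$ is then less than $n$ and divisible by $n$, so $S=Z_{\bar S}$. Hence $S\mapsto\bar S$ and $T\mapsto Z_T$ are mutually inverse. ∎

## 4. Proof of Theorem A

In this section constants depend only on $M$, its embedding, $g$ and $\Lambda$. Put $A=\|\Sigma\|_g$, and let $T$ be any minimizer of problem (2). Comparison with the reduction of a $g$-minimizer in $\Sigma$ gives $\mathbf M_h(T)\le CA$. By Lemma 3, it suffices to lift $T$ to an integral cycle in $M$ of multiplicity less than $n/2$ whose class lies in $\Sigma+nG$.

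**Step 1: mass in balls.** Fix $x\in M$. Take $g$-normal coordinates at $x$, followed by a linear change that makes $h$ Euclidean at the origin. By the definition of $\Omega$, there is $r_0>0$, independent of $x$ and $h$, such that on $\{|y|\le r_0\}$ these charts are uniformly bi-Lipschitz and satisfy $|h_{ij}(y)-\delta_{ij}|\le C|y|$. So for chains in $\{|y|\le r\}$, the $h$-mass and the Euclidean mass in the chart differ by a factor of at most $1+Cr$.

Let $\mu(r)$ be the Euclidean mass of $T$ in $\{|y|\le r\}$. Replacing this part of $T$ by the cone over its boundary does not change the homology class. Minimality and (c) therefore give a uniform constant $c$ with
$$\mu(r)\le(1+cr)\,\frac rd\,\mu'(r)\qquad\text{for almost every }r<r_0 .$$
Thus $\mu'\ge(d/r-cd)\mu$. Since $\mu$ is nondecreasing, this also holds in the sense of distributions, so $e^{cdr}r^{-d}\mu(r)$ is nondecreasing. Hence $\mu(r)\le CAr^d$ for $r<r_0$.

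Now return to $\mathbb R^m$. Large balls are controlled by the total mass, and a ball that meets $M$ lies in a ball of twice the radius centred on $M$. So there is a constant $C_2$ with
$$\|T\|(B_r(x))\le C_2A\,r^d\qquad\text{for all }x\in\mathbb R^m,\ r>0 .$$

**Step 2: the lift.** Suppose $n>2\gamma C_2A$. Lemma 2 gives an integral cycle $Z$ with $\bar Z=T$ and multiplicity less than $n/2$. By (a), $\|Z\|=\|T\|$. In particular $Z$ is supported in $M$, and $\mathbf M_h(Z)=\mathbf M_h(T)\le CA$.

**Step 3: the class.** The kernel of $H_d(M;\mathbb Z)\to H_d(M;\mathbb Z/n\mathbb Z)$ is $nH_d(M;\mathbb Z)$. So $[Z]-\Sigma=n\beta$ for some integral class $\beta$.

By de Rham's theorem, fix closed $d$-forms $\eta_1,\dots,\eta_b$ dual to a basis of the free group $H_d(M;\mathbb Z)/G$. Then
$$n\,|\langle\eta_i,\beta\rangle|=|Z(\eta_i)-\langle\eta_i,\Sigma\rangle|\le C\big(\mathbf M_h(Z)+A\big)\le C_3A .$$
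If $n>C_3A$, all the integers $\langle\eta_i,\beta\rangle$ vanish. So $\beta\in G$, and $[Z]\in\Sigma+nG$.

The theorem follows with $C_0=\max\{2\gamma C_2,\,C_3\}$. ∎

## 5. The Euclidean version

Let $\Gamma$ be an integral $(d-1)$-cycle in $\mathbb R^m$. If $d=1$, we require its coefficients to sum to zero, so that it bounds. Put
$$V(\Gamma)=\sup_{x\in\mathbb R^m}\int\frac{|(y-x)^\perp|}{|y-x|^d}\,d\|\Gamma\|(y),$$
where $\perp$ is the component normal to $\Gamma$ at $y$. For $d=1$ this is read as $V(\Gamma)=\mathbf M(\Gamma)$.

**Theorem B.** *There is $C(m)$ such that, if $n>C(m)V(\Gamma)$, the least mass of an integer chain with boundary $\Gamma$ equals the least mass of a mod $n$ chain with boundary $\bar\Gamma$, and reduction is a bijection between the minimizers.*

*Moreover, $V(\Gamma)<\infty$ whenever $\Gamma$ is supported in a compact $(d-1)$-dimensional set $W$ that is a smooth submanifold or is subanalytic.*

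Liu states the case $d\ge2$ for classes in $H_d(\mathbb R^m,W)\cong H_{d-1}(W)$. Since $W$ carries no nonzero $d$-chains, prescribing such a class is the same as prescribing the boundary. So Theorem B contains [L, Theorems 5 and 6].

*Proof.* We first derive the extended monotonicity bound of Gromov and Ekholm–White–Wienholtz [EWW], which Liu also uses. Let $T$ be a minimizer for either coefficient group, and put $\mu(r)=\|T\|(B_r(x))$ and $V=V(\Gamma)$. Minimality and (c) give, in the sense of distributions as before,
$$(r^{-d}\mu)'\ge-r^{-d-1}\int_{B_r(x)}|(y-x)^\perp|\,d\|\Gamma\|(y).$$
Since $r^{-d}\mu(r)\to0$ as $r\to\infty$, integration and Fubini's theorem yield
$$r^{-d}\mu(r)\le\int|(y-x)^\perp|\int_{|y-x|}^\infty s^{-d-1}\,ds\;d\|\Gamma\|(y)\le V .$$

Now let $T$ be a mod $n$ minimizer and $S$ an integer minimizer. Then $T-\bar S$ is a mod $n$ cycle satisfying the mass bound of Lemma 2 with $K=2V$. Suppose $n>(4\gamma+2/\omega_d)V$, and let $Z$ be the lift given by that lemma. The chain $S+Z$ has boundary $\Gamma$, reduces to $T$, and has multiplicity at most $V/\omega_d+2\gamma V<n/2$. Lemma 3 gives the first assertion.

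For the second assertion we may assume $d\ge2$. The set $W$ has a finite stratification into connected $C^1$ submanifolds (see [DM, §4] for the subanalytic case). By the constancy theorem, $\Gamma$ has constant multiplicity on each $(d-1)$-dimensional stratum. So it suffices to bound, uniformly in $x$,
$$I(x)=\int_W\frac{|(y-x)^\perp|}{|y-x|^d}\,d\mathcal H^{d-1}(y).$$
Constants now depend on $W$.

*Smooth $W$.* Let $q\in W$ be nearest to $x$. Put $\delta=|x-q|$ and, for $y\in W$, put $t=|y-q|$. Then
$$|y-x|\ge(\delta+t)/3,\qquad |(y-x)^\perp|\le\delta+Ct^2 .$$
The integrand is thus at most $C\big(\delta(\delta+t)^{-d}+t^{2-d}\big)$, which is nonincreasing in $t$. Since $\mathcal H^{d-1}(W\cap B_t(q))\le Ct^{d-1}$,
$$I(x)\le C\int_0^{\operatorname{diam}W}\Big(\frac{\delta}{(\delta+t)^{d}}+t^{2-d}\Big)t^{d-2}\,dt\le C(1+\operatorname{diam}W).$$

*Subanalytic $W$.* As in [L], we use uniform finiteness: compact subanalytic sets are definable in the o-minimal structure $\mathbb R_{\rm an}$, and the members of a definable family have a bounded number of connected components [DM, §§2.5, 4].

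The integrand of $I(x)$ is the Jacobian along $W$ of $y\mapsto(y-x)/|y-x|$. By the Cauchy–Binet formula, it is at most the sum of the Jacobians of the maps
$$\pi_{x,J}:W\setminus\{x\}\to[-1,1]^{d-1}$$
obtained by keeping a set $J$ of $d-1$ coordinates. The fibres $\pi_{x,J}^{-1}(z)$ form definable families with parameters $(x,z)$, so each has at most $N_W$ components, for some $N_W$ depending only on $W$. A point of a top-dimensional stratum at which the Jacobian of $\pi_{x,J}$ is nonzero is isolated in its fibre. The area formula therefore gives $I(x)\le\binom m{d-1}2^{d-1}N_W$. ∎
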